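\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\title{Gamow expansions and Borel summation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $H=-\partial_x^2+V(x)$, with $V$ and the initial state compactly supported. Costin and Huang decomposed the wave function, for every $t>0$, into bound states, the Borel sum of a series in $t^{-1/2}$, and a convergent series of Gamow vectors. We give a short, self-contained proof of their theorem.

For complex time the decomposition comes from one rotation of a contour. The return to real time needs only the classical identity between transmission and reflection coefficients and a crude lower bound for entire functions. It uses neither the asymptotics of the resonances nor any smoothness. The asymptotics follow separately, from the same identity.

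The original statement needs some provisos in exceptional cases. Examples show that they cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The decay rates of metastable states are described by resonances, the poles of the continued Green's function. The residues at these poles are the Gamow vectors. They solve the stationary equation with outgoing conditions and grow at infinity, so they are invisible to the spectral theorem. We refer to \cite{DZ} for the general theory.

Costin and Huang \cite{CH} gave these objects a direct dynamical meaning in one dimension. Once the bound states and the Borel sum of the large time series are removed from the wave function, what is left is a convergent sum of Gamow vectors, at all positive times.

\subsection{Gamow expansions and their proofs}
The proof in \cite{CH} works at real time. It builds WKB solutions by a contraction argument and locates the distant poles by a second one. It then constructs curves passing between the poles. A third contraction argument, which uses the smoothness of the initial state, controls the Bromwich integral.

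We need none of these steps for the decomposition. If $\Im t<0$, the factor $e^{-it\lambda^2}$ has Gaussian decay in the whole sector swept by the contour, so an exponential bound for the Green's function on some sequence of circles is enough. Hadamard's product supplies such circles. The resonances stay logarithmically far from the real axis, and this makes the resulting series converge uniformly up to $\Im t=0$.

The ingredients are classical, and our contribution is their arrangement. The contour at $45^\circ$ is due to Garc\'ia-Calder\'on and Peierls \cite{GP}. In the account in \cite[\S3.1]{MGM} the closing arcs are discarded without an estimate near the poles. Lemma \ref{Lmin} is a standard type of minimum modulus bound \cite{Levin}. Summing residues in blocks with a damping factor is familiar from Lidskii's method \cite{Lidskii}, and blocks of prescribed resonances are used for interpolation in \cite{BG}.

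The asymptotics of the resonances go back to Regge \cite{Regge} and Zworski \cite[Theorem 6]{Zworski}; see also \cite{ST}. In \S\ref{Spoles} we rederive them from the product of the two reflection coefficients, following the approach of Froese \cite{Froese} and of Christiansen and Cunningham \cite{CC}. Beyond textbook analysis, no result from these papers is assumed.

\section{Setting and main results}

Let $\psi(\cdot,t)=e^{-itH}\psi_0$, where $H=-\partial_x^2+V$ on $L^2(\RR)$ and:

(a) $V$ is real, bounded, and zero outside $[-1,1]$.

(b) $\psi_0\in L^2(\RR)$ has compact support.

\noindent
In \cite{CH} both functions are also required to be $C^2$ on their supports. For the asymptotics of the resonances we add an endpoint condition:

(c) $V|_{[-1,1]}$ vanishes at $\pm1$ to exact finite orders $d_\pm\ge0$, and is of class $C^{1+\max d_\pm}$. (Order zero means a nonzero value.)

Let $y_\pm(x,\lambda)$ be the solutions of
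\begin{equation}\label{ode}
-y''+Vy=\lambda^2y
\end{equation}
equal to $e^{\pm i\lambda x}$ for $\pm x\ge1$. With $[f,g]=fg'-f'g$, put
\[
W(\lambda)=[y_+,y_-],\qquad \Delta(\lambda)=W(\lambda)W(-\lambda).
\]
The zeros of $W$ in the lower half plane are the resonances. We write $E_1,\dots,E_N$ for the eigenvalues of $H$ and $\psi_1,\dots,\psi_N$ for real normalized eigenfunctions.

A series $\sum_{j\ge0}c_jt^{-j-1/2}$ is \emph{Borel summable in the direction} $\alpha\in[0,\pi/2)$ if $\Phi(p)=\sum_j c_jp^j/(j-\frac12)!$ converges near $0$ and continues analytically along $e^{i\alpha}\RR^+$ with at most exponential growth. Its Borel sum is then $\int_0^{\infty e^{i\alpha}}e^{-pt}p^{-1/2}\Phi(p)\,dp$. Ordinary Borel summation is the case $\alpha=0$.

We call $\theta\in(0,\pi/4]$ \emph{admissible} if the ray $\arg\lambda=-\theta$ contains no resonance and $1/|\Delta|\le e^{o(|\lambda|^2)}$ along it.

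\begin{Proposition}\label{P1}
(i) Almost every $\theta$ is admissible. Under (c), every $\theta$ whose ray contains no resonance is admissible.

(ii) As $t\to\infty$, the part of $\psi$ orthogonal to the bound states has an asymptotic series $\sum_{j\ge0}c_j(x)t^{-j-1/2}$, with $c_0=0$ if $W(0)\ne0$. For admissible $\theta$ this series is Borel summable in the direction $\pi/2-2\theta$, and its sum is defined for all $t>0$.
\end{Proposition}

Fix an admissible $\theta$. The case of main interest is $\theta=\pi/4$, which gives the ordinary Borel sum. Write the Borel sum as $t^{-1/2}\varphi(x,t)$. Let $\lambda_1,\lambda_2,\dots$ be the resonances in the sector $S=\{-\theta<\arg\lambda<0\}$, ordered by modulus, and set
\[
\gamma_k=i\lambda_k^2,\qquad \Gamma_k(x)=y_+(x,\lambda_k).
\]
Thus $\Re\gamma_k>0$, and neither $\gamma_k$ nor the Gamow vector $\Gamma_k$ depends on $\psi_0$.

\begin{Theorem}\label{T1}
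(i) For every $t>0$,
\begin{equation}\label{dec}
\psi(x,t)-t^{-1/2}\varphi(x,t)=\sum_{k=1}^Nb_k\psi_k(x)e^{-iE_kt}+\sum_kg_k\Gamma_k(x)e^{-\gamma_kt},
\end{equation}
where
\begin{equation}\label{coef}
b_k=\int\psi_k\psi_0,\qquad g_k=-\frac{2\lambda_k}{W'(\lambda_k)}\int y_-(s,\lambda_k)\psi_0(s)\,ds .
\end{equation}
At a multiple resonance, $g_k\Gamma_k(x)$ stands for the polynomial in $t$ defined by \eqref{res}. For generic $\psi_0$ no Gamow term vanishes identically.

There are radii $r_n\in(2^n,2^{n+1})$, depending only on $V$, such that the series, summed in blocks $r_n<|\lambda_k|<r_{n+1}$, converges uniformly for $x$ in compact sets and $t\ge t_0>0$. For large $n$ the $n$th block has modulus at most $r_n^{-tr_n/5}$.

\smallskip
(ii) The functions $\psi_k$, $\Gamma_k$ and $\varphi(\cdot,t)$ are $C^1$. They are twice continuously differentiable wherever $V$ is continuous, and on each side of a jump of $V$.

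\smallskip
(iii) Assume (c) and let $\nu=4+d_++d_-$. There are infinitely many $\lambda_k$, all but finitely many are simple, and for some constant $\beta$,
\begin{equation}\label{asy}
\gamma_k=\frac{i\pi^2}{4}k^2+\frac{\pi\nu}{4}\,k\log k+\beta k+o(k).
\end{equation}
The series in \eqref{dec} then converges absolutely and uniformly on the same sets, with no grouping of terms.
\end{Theorem}

\begin{Note}
Take $\theta=\pi/4$ and assume (c), with simple resonances and none on the ray. Then Theorem \ref{T1} is Theorem 1 of \cite{CH}. The three cases treated in \cite[\S3.3]{CH}, on which the contours there are built, have $\nu=4,5,6$. They correspond to the $C^2$ potentials for which $V$ and $V'$ do not vanish together at either endpoint.

For the remaining potentials allowed in \cite{CH}, the statement given there needs the provisos above. We show in \S\ref{Sex} that ordinary Borel summability can fail, that \eqref{asy} can fail without (c), that resonances can be multiple, and that without (c) the ungrouped series can diverge. The proviso in (ii) is forced by \eqref{ode}, since $\Gamma_k(\pm1)\ne0$.
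\end{Note}

\section{Proofs of main results}

Throughout, $x$ ranges over a fixed compact interval containing $[-1,1]$ and the support of $\psi_0$. The letters $C,c$ denote positive constants, uniform in $x$, and $\eta=|\Im\lambda|$.

\subsection{The Wronskian and the Green's function}
The solutions $y_\pm$ are entire in $\lambda$. Gronwall's inequality, applied to $(1+|\lambda|)|y_\pm|+|y_\pm'|$, gives
\begin{equation}\label{type}
|y_\pm|+|y_\pm'|+|W|\le e^{C(1+|\lambda|)}.
\end{equation}
The function $m=e^{-i\lambda x}y_+$ solves $m''+2i\lambda m'=Vm$ with $m(1)=1$, $m'(1)=0$. Equivalently,
\[
m(x)=1+\int_x^1\frac{e^{2i\lambda(s-x)}-1}{2i\lambda}\,V(s)m(s)\,ds .
\]
For $\Im\lambda\ge0$ the fraction has modulus at most $1/|\lambda|$. By Gronwall's inequality and the reflection $x\mapsto-x$,
\begin{equation}\label{jost}
e^{\mp i\lambda x}y_\pm=1+O(1/\lambda)\qquad(|x|\le1,\ \Im\lambda\ge0,\ |\lambda|\ge1),
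\end{equation}
with a constant depending only on $\|V\|_\infty$.

\begin{Lemma}\label{Lid}
Let $B_\pm(\lambda)=\int_{-1}^1e^{\pm i\lambda x}Vy_\pm\,dx$. Then
\begin{equation}\label{id}
\Delta=4\lambda^2+B_+B_- .
\end{equation}
Moreover, $|W(\lambda)|\ge2|\lambda|$ for real $\lambda$, and $|\Delta(\lambda)|\ge1$ if $|\lambda|$ is large and $\eta\le\frac14\log|\lambda|$.
\end{Lemma}

\begin{proof}
Let $\check y_\pm=y_\pm(\cdot,-\lambda)$. These also solve \eqref{ode}. Expanding the brackets shows that
\[
[y_+,y_-][\check y_+,\check y_-]=[y_+,\check y_+][y_-,\check y_-]+[y_+,\check y_-][\check y_+,y_-].
\]
Evaluation at $\pm1$ gives $[y_\pm,\check y_\pm]=\mp2i\lambda$. The function $[y_+,e^{i\lambda x}]$ vanishes at $1$, equals $[y_+,\check y_-]$ at $-1$, and has derivative $-e^{i\lambda x}Vy_+$. Hence $[y_+,\check y_-]=B_+$, and likewise $[\check y_+,y_-]=B_-$. This proves \eqref{id}.

For real $\lambda$ we have $\check y_\pm=\overline{y_\pm}$, so \eqref{id} reads $|W|^2=4\lambda^2+|B_+|^2$. Finally, \eqref{jost} gives $|\Delta-4\lambda^2|\le Ce^{4\eta}$ for $|\lambda|\ge1$ in the closed upper half plane. Since $\Delta$ is even, the same bound holds in the lower one.
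\end{proof}

A zero $\lambda$ of $W$ with $\Im\lambda>0$ makes $y_+$ an eigenfunction, so $\lambda\in i(0,\|V\|_\infty^{1/2}]$. There are finitely many such zeros, and they account for all the eigenvalues. Define
\[
F(x,\lambda)=\frac{\lambda}{\pi i\,W(\lambda)}\int y_-(\min(x,s),\lambda)\,y_+(\max(x,s),\lambda)\,\psi_0(s)\,ds .
\]
By variation of constants, $F=\frac{\lambda}{\pi i}(H-\lambda^2)^{-1}\psi_0$ for $\Im\lambda>0$. The function $F$ is meromorphic in $\lambda\in\CC$. By Lemma \ref{Lid} it has no real poles, not even at $0$. Writing $1/W=W(-\lambda)/\Delta$ and using \eqref{type}, we get
\begin{equation}\label{Fb}
|F(x,\lambda)|\le e^{C(1+|\lambda|)}/|\Delta(\lambda)| .
\end{equation}

To a zero $\mu\ne0$ of $W$ we attach the term
\begin{equation}\label{res}
-2\pi i\operatorname*{Res}_{\lambda=\mu}\,e^{-it\lambda^2}F(x,\lambda).
\end{equation}
If $\Im\mu>0$ and $\mu^2=E_k$, this is $b_k\psi_ke^{-iE_kt}$, by the spectral theorem. At $\mu=\lambda_k$ the solutions $y_\pm$ are proportional, so the integral in $F$ equals $\Gamma_k(x)\int y_-\psi_0$. If $\lambda_k$ is simple, \eqref{res} is therefore $g_k\Gamma_ke^{-\gamma_kt}$. In general it is $e^{-\gamma_kt}$ times a polynomial in $t$, with top coefficient a nonzero multiple of $\Gamma_k(x)\int y_-\psi_0$.

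Each $\int y_-(s,\lambda_k)\psi_0(s)\,ds$ is a nonzero continuous functional of $\psi_0$ in $L^2(I)$, or in $C^2(I)$, for any compact interval $I$. By Baire's theorem, for generic $\psi_0$ none of them vanishes.

\subsection{Lower bounds on circles and rays}

\begin{Lemma}\label{Lmin}
There are $r_n\in(2^n,2^{n+1})$, $n\ge1$, with $|\Delta|\ge e^{-Cr_n}$ on the circle $|\lambda|=r_n$. Almost every $\theta$ is admissible.
\end{Lemma}

\begin{proof}
By \eqref{type}, $\Delta$ is an entire function of $\lambda^2$ of order at most $1/2$. Hadamard's theorem and Jensen's formula give
\[
\Delta(\lambda)=A\lambda^{2l}\prod_j(1-\lambda^2/z_j^2),\qquad A\ne0,\quad|z_j|\ge cj .
\]
Let $R=2^n$ and $\lambda=re^{-i\theta}$, with $R\le r\le2R$ and any real $\theta$. A factor with $|z_j|>4R$ has modulus at least $\exp(-8R^2/|z_j|^2)$. Since $\sum_j\min(1,R^2/j^2)=O(R)$, these factors together have modulus at least $e^{-CR}$.

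The remaining factors have $j\le CR$, and each satisfies
\[
\Big|1-\frac{\lambda^2}{z_j^2}\Big|\ge\Big(\frac{r-|z_j|}{4R}\Big)^2,\qquad
\Big|1-\frac{\lambda^2}{z_j^2}\Big|\ge|\sin(2\theta+2\arg z_j)|=:e^{-\ell_j(\theta)} .
\]
The logarithm of the first lower bound has mean at least $8\int_{-1}^1\log|u|\,du=-16$ over $R<r<2R$. So the sum of these logarithms is at least $-CR$ for some $r=r_n$. This gives the circles.

The functions $\ell_j\ge0$ have the same finite integral over a period. Hence $\sum_jj^{-3/2}\ell_j(\theta)<\infty$ for almost every $\theta$. For such $\theta$ the ray contains no $\pm z_j$, and $\sum_{j\le CR}\ell_j(\theta)=O(R^{3/2})$. Thus $|\Delta|\ge e^{-C|\lambda|^{3/2}}$ far out on the ray.
\end{proof}

\subsection{Rotation of the contour}
Let $t=\tau-i\sigma$ with $\tau,\sigma>0$, and let $a>\|V\|_\infty^{1/2}$. As $\lambda$ runs along $\RR+ia$, the point $\lambda^2$ goes clockwise around the spectrum of $H$ along a parabola, and $e^{-it\lambda^2}$ has Gaussian decay. Cauchy's formula and the spectral theorem give
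\[
\psi(x,t)=\int_{\RR+ia}e^{-it\lambda^2}F(x,\lambda)\,d\lambda .
\]
We move this line to $L=e^{-i\theta}\RR$, joining the two by the short arcs of $|\lambda|=r_n$. On these arcs $-\pi/2\le\arg\lambda^2\le o(1)$. Since $-\pi/2<\arg t<0$, there is $c(t)>0$ with $|e^{-it\lambda^2}|\le e^{-c(t)r_n^2}$ there. Also $|F|\le e^{Cr_n}$, by \eqref{Fb} and Lemma \ref{Lmin}. The arcs therefore contribute nothing as $n\to\infty$.

The poles crossed are the bound states and the $\lambda_k$, and they are encircled clockwise. Put $r_0=0$, and let $T_n$ be the sum of the terms \eqref{res} over $r_n<|\lambda_k|<r_{n+1}$. We obtain
\begin{equation}\label{rot}
\psi(x,t)=\int_Le^{-it\lambda^2}F\,d\lambda+\sum_{k=1}^Nb_k\psi_k(x)e^{-iE_kt}+\sum_{n\ge0}T_n(x,t).
\end{equation}

We now show that the right side converges uniformly for $\tau\ge t_0>0$ and $\sigma\ge0$. If $\lambda=\xi-i\eta\in\overline S$, then $\xi\ge\eta\ge0$, and so
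\begin{equation}\label{gauss}
|e^{\pm0}e^{-it\lambda^2}|=e^{-2\tau\xi\eta-\sigma(\xi^2-\eta^2)}\le e^{-\tau|\lambda|\eta}.
\end{equation}
On $L$ this gives the bound $e^{-\tau|\lambda|^2\sin\theta}$, while $|F|\le e^{o(|\lambda|^2)}$ by admissibility. Both bounds hold on the two halves of $L$, because $\lambda^2$ and $\Delta$ are even. So the integral converges uniformly.

By Lemma \ref{Lid}, for large $n$ the resonances in $T_n$ lie in
\[
\Omega_n=\{\lambda\in S:\ r_n<|\lambda|<r_{n+1},\ \eta>\tfrac14\log r_n\}.
\]
Thus $T_n=-\oint_{\partial\Omega_n}e^{-it\lambda^2}F\,d\lambda$, an integral over a contour of length $O(r_n)$. On the two arcs and the horizontal side, Lemmas \ref{Lmin} and \ref{Lid} give $|F|\le e^{Cr_n}$. By \eqref{gauss} the integrand there is at most $\exp(Cr_n-\frac14\tau r_n\log r_n)$. On the side lying in $L$ it is at most $\exp(o(r_n^2)-\tau r_n^2\sin\theta)$. Hence
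\begin{equation}\label{block}
|T_n|\le r_n^{-\tau r_n/5}\qquad(\tau\ge t_0,\ \sigma\ge0,\ n\ge n_0).
\end{equation}

The right side of \eqref{rot} is therefore continuous in $(x,t)$ up to $\sigma=0$. The left side is continuous in $t$ with values in $L^2$. So \eqref{rot} holds for all real $t>0$.

\subsection{The Borel sum}
The even part of $F$ is a meromorphic function of $p=i\lambda^2$. Put
\[
\Phi(x,p)=\tfrac12e^{-i\pi/4}\big(F(x,\lambda)+F(x,-\lambda)\big),\qquad\alpha=\pi/2-2\theta .
\]
Folding $L$ at the origin and changing variables gives
\begin{equation}\label{borel}
u(x,t):=\int_Le^{-it\lambda^2}F\,d\lambda=\int_0^{\infty e^{i\alpha}}e^{-pt}p^{-1/2}\Phi(x,p)\,dp .
\end{equation}
The function $\Phi$ is analytic at $0$ and along this ray, where $|\Phi|\le e^{o(|p|)}$. By Watson's lemma, $u$ has the asymptotic series with coefficients $c_j=(j-\frac12)!\,\partial_p^j\Phi(x,0)/j!$. By definition, $u$ is the Borel sum of this series. Thus $u=t^{-1/2}\varphi$, with $\varphi$ bounded for $t\ge1$.

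By \eqref{block} and $\Re\gamma_k>0$, we have $\sum_nT_n=O(e^{-ct})$ as $t\to\infty$. So the same series is asymptotic to $\psi-\sum b_k\psi_ke^{-iE_kt}$. If $W(0)\ne0$, then $F(x,0)=0$ and $c_0=0$. This proves Proposition \ref{P1}(ii), and \eqref{rot} becomes Theorem \ref{T1}(i).

For Theorem \ref{T1}(ii), note that $(-\partial_x^2+V-\lambda^2)F=\lambda\psi_0/\pi i$ is odd in $\lambda$. The even part $\Phi$ therefore solves \eqref{ode}. By \eqref{borel},
\[
\partial_x^2u=Vu-i\partial_tu
\]
in the sense of distributions, and both $u$ and $\partial_tu$ are continuous in $x$. This gives the claim for $\varphi$. For $\psi_k$ and $\Gamma_k$ it is immediate from \eqref{ode}.

\subsection{The resonances for large $k$}\label{Spoles}

\begin{Lemma}\label{Lend}
Suppose $V\in C^{d+1}[-1,1]$ and $V^{(j)}(-1)=0$ for $j<d$. As $\Im\lambda\to+\infty$, uniformly in $\Re\lambda$,
\[
B_+(\lambda)=\frac{e^{-2i\lambda}}{(-2i\lambda)^{d+1}}\big(V^{(d)}(-1)+o(1)\big)+O(e^{-2\eta}).
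\]
\end{Lemma}

\begin{proof}
Let $q=Vm$, so that $B_+=\int_{-1}^1e^{2i\lambda x}q\,dx$. We claim that on $[-1,1]$,
\begin{equation}\label{der}
|m^{(j)}(x)|+|q^{(j)}(x)|\le C\big(1+|\lambda|^je^{-2\eta(1-x)}\big),\qquad0\le j\le d+1 .
\end{equation}
The case $j=0$ follows from \eqref{jost}. Differentiating $m''+2i\lambda m'=q$ $j$ times and solving for $m^{(j+1)}$ gives
\[
m^{(j+1)}(x)=e^{2i\lambda(1-x)}m^{(j+1)}(1)-\int_x^1e^{2i\lambda(s-x)}q^{(j)}(s)\,ds .
\]
Here $m'(1)=0$, and $m^{(j+1)}(1)=q^{(j-1)}(1)-2i\lambda m^{(j)}(1)$ for $j\ge1$. So \eqref{der} up to order $j$ gives the bound for $m^{(j+1)}$, and Leibniz's rule gives it for $q^{(j+1)}$.

Now integrate by parts $d+1$ times in $B_+$. At $-1$ only the last boundary term survives. It equals $(-2i\lambda)^{-d-1}e^{-2i\lambda}V^{(d)}(-1)m(-1)$, and $m(-1)\to1$. By \eqref{der}, the boundary terms at $1$ are $O(e^{-2\eta})$, and the remaining integral is $O(|\lambda|^{-d-1}e^{2\eta}/\eta)+O(e^{-2\eta})$.
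\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
The reflection $x\mapsto-x$ exchanges $B_+$ and $B_-$. Apply Lemma \ref{Lend} at both endpoints, insert the results in \eqref{id}, and replace $\lambda$ by $-\lambda$. With $v=(-1)^{d_+}V^{(d_+)}(1)V^{(d_-)}(-1)\ne0$ we get
\begin{equation}\label{Das}
\frac{\Delta(\lambda)}{4\lambda^2}=1-\frac{e^{4i\lambda}}{(2i\lambda)^\nu}\big(v+o(1)\big)+O(\lambda^{-2}),\qquad\Im\lambda\to-\infty .
\end{equation}
In particular $|\Delta|\to\infty$ along every ray $\arg\lambda=-\theta$, which completes Proposition \ref{P1}(i). In the open fourth quadrant $W(-\lambda)\ne0$, so $\Delta$ and $W$ have the same zeros there, with the same multiplicities.

Choose $\kappa$ with $e^{4i\kappa}=(i\pi)^\nu/v$, and let
\[
\mu_k=\frac{\pi k}2-\frac{i\nu}4\log k+\kappa,\qquad\text{so that}\quad v\,e^{4i\mu_k}=(i\pi k)^\nu .
\]
By \eqref{Das},
\[
(\pi k)^{-2}\Delta(\mu_k+w)\longrightarrow1-e^{4iw}\qquad\text{uniformly for }|w|\le1 .
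\]
By Hurwitz's theorem, for large $k$ the disk $|\lambda-\mu_k|<1$ contains exactly one resonance. It is simple, it equals $\mu_k+o(1)$, and $|\Delta'|\sim4\pi^2k^2$ there.

There are no other large resonances $\lambda$ in the fourth quadrant. Indeed, along any sequence of them $\eta\to\infty$ by Lemma \ref{Lid}, so \eqref{Das} forces $|v|e^{4\eta}\sim|2\lambda|^\nu$. Hence $\eta=O(\log|\lambda|)$. Choose $k$ with $|\Re(\lambda-\mu_k)|\le\pi/4$. Then $|2\lambda|\sim\pi k$, so $\Im(\lambda-\mu_k)\to0$, and eventually $|\lambda-\mu_k|<1$.

Thus $\lambda_k=\mu_{k+k_0}+o(1)$ for a fixed integer $k_0$, and squaring gives \eqref{asy}. Finally, $1/W'(\lambda_k)=W(-\lambda_k)/\Delta'(\lambda_k)$, so \eqref{coef} and \eqref{type} give $|g_k\Gamma_k|\le e^{Ck}$. Since $\Re\gamma_k\sim\frac{\pi\nu}4k\log k$, the series converges absolutely and uniformly for $t\ge t_0$.
\end{proof}

This completes the proof of Theorem \ref{T1}.

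\begin{Note}
If $V$ has nonzero limits at $\pm1$ from inside, bounded variation can replace (c). This covers multiple square barriers. Indeed, $m$ and $m'$ are bounded, so $|dq|\le C(|dV|+dx)$ on $(-1,1)$. One Stieltjes integration by parts and dominated convergence then give Lemma \ref{Lend} with $d=0$.
\end{Note}

\section{Examples: the provisos are needed}\label{Sex}

Nothing in this section is used above. All the potentials and initial states below satisfy the hypotheses of \cite{CH}.

\subsection{A resonance on the Borel ray}
On $[-1,1]$ let
\[
V=\frac{\pi^2}{16}\Big(\cos^2\frac{\pi x}2+2\tan^2\frac{\pi x}4\Big),\qquad w=\frac\pi4\Big(\tan\frac{\pi x}4+i\sin\frac{\pi x}2\Big),
\]
and let $\lambda=\frac\pi4(1-i)$. Then $w'+w^2=V-\lambda^2$ and $w(\pm1)=\pm i\lambda$. So $\exp\int w$ is a Gamow vector and $W(\lambda)=0$. Whenever $\int y_-\psi_0\ne0$, the function $\Phi$ has a pole at $p=i\lambda^2=\pi^2/8\in\RR^+$. The ordinary Borel sum does not exist, although (c) holds. Theorem \ref{T1} applies with $\theta$ slightly below $\pi/4$, that is, with the lateral Borel sum.

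\subsection{Flat endpoints}
If $V\in C^\infty(\RR)$, Lemma \ref{Lend} applies for every $d$. So \eqref{Das} holds with $v=0$ and $\nu$ arbitrarily large. Therefore $\eta/\log|\lambda|\to\infty$ along the resonances, a well-known fact \cite[\S4.6]{DZ}. But $\Im\gamma_k\sim\pi^2k^2/4$ and $\Re\gamma_k=O(k\log k)$ would give $\eta=O(\log|\lambda|)$. So \eqref{asy} fails for every choice of the constants.

\subsection{Colliding resonances}
For integrable potentials on the half line, resonances can be prescribed with great freedom \cite{Kor,BG}. We give a direct argument in the Banach space $X$ of real functions in $C^2(\RR)$ that vanish outside $[-1,1]$.

\begin{Proposition}
The potentials with a multiple resonance are dense in $X$. For generic $V\in X$, with $\psi_0=\mathbf 1_{[-3,-2]}$, the terms of the series in \eqref{dec} are unbounded for all $x\ge1$, $t>0$ and $\theta$.
\end{Proposition}

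\begin{proof}
For $l\ge1$, let $U_l$ be the set of $V\in X$ having a resonance $\lambda$ with
\[
|\lambda|>l,\qquad-1/l<\arg\lambda<0,\qquad0<|W'(\lambda)|<e^{-|\lambda|^3}.
\]
It is open by Hurwitz's theorem. To see that it is dense, fix a real $V_0\in C_c^\infty(-1,1)$ and $z_0\ne0$ with $-1/l<\arg z_0<0$.

For real $h\in C_c^\infty(0,1)$ put $\hat h(z)=\int e^{-2izs}h(s)\,ds$. The real and imaginary parts of $e^{-2iz_0s}$ and $se^{-2iz_0s}$ are linearly independent. So there is a real four-dimensional space $P$ of such $h$ on which $h\mapsto(\hat h(z_0),\hat h'(z_0))\in\CC^2$ is bijective. Fix $h_0\in P$ with $\hat h_0(z_0)=1$. For $h$ in the unit ball of $P$ let
\[
V(x)=V_0(x)+R^{-3}h_0(R(1+x))+R^{-3}h(R(1-x)).
\]
As $R\to\infty$, we have $V\to V_0$ in $X$. By \eqref{jost}, the functions $R^4e^{-2iRz}B_\pm(-Rz)$ tend to $\hat h_0(z)$ and $\hat h(z)$ respectively, uniformly in $h$ and in $z$ near $z_0$. By \eqref{id},
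\[
f(z):=R^8e^{-4iRz}\Delta(Rz)\longrightarrow\hat h_0(z)\hat h(z).
\]

The continuous map $h\mapsto(f(z_0),f'(z_0))$ thus tends uniformly to a linear isomorphism $P\to\CC^2$. By Brouwer's theorem, for large $R$ its range contains a neighborhood of $0$. The value $(0,0)$ makes $Rz_0$ a multiple resonance. For fixed $R$, the factor $W(-Rz_0)$ is bounded away from zero on the ball, so the value $(0,\epsilon)$ with small $\epsilon\ne0$ gives $V\in U_l$.

By Baire's theorem, generic $V$ lies in every $U_l$. Along the resonances so obtained $\eta\to\infty$, by Lemma \ref{Lid}. By \eqref{coef}, the corresponding terms eventually have modulus
\[
\frac{2\,|e^{3i\lambda}-e^{2i\lambda}|}{|W'(\lambda)|}\,|e^{i\lambda x-it\lambda^2}|\ge e^{|\lambda|^3-t|\lambda|^2}\longrightarrow\infty .\qedhere
\]
\end{proof}

\end{document}
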